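\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\mf}{\operatorname{mf}}
\newcommand{\KMF}{\operatorname{KMF}}
\newcommand{\DMF}{\operatorname{DMF}}
\newcommand{\PMF}{\operatorname{PMF}}
\newcommand{\Dco}{\operatorname{D^{co}}}
\newcommand{\Dsg}{\operatorname{D^{sg}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Singloc}{\operatorname{Sing^{loc}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
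\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Thick submodules and the relative singular locus]{Thick submodules of matrix factorizations and the computation of the relative singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirano classified the thick tensor submodules of the category of matrix factorizations of a non-zero-divisor $W$ on a separated Noetherian scheme $X$ with an ample family of line bundles, in terms of the relative singular locus. We extend the classification to every $W$ on every quasi-compact quasi-separated scheme, and we determine the locus when $X$ is a local complete intersection in a separated regular scheme: a subvariety lies in it if and only if $W$ vanishes on it and has Lagrange multipliers that are regular on a finite cover. In characteristic zero the same criterion holds for curves, whatever the singularities of $X$. No effective description exists in general, since we prove that membership in the locus is undecidable for Gorenstein affine schemes of dimension three over $\bQ$.
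\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Thomason proved that the thick tensor ideals of perfect complexes on a quasi-compact quasi-separated scheme are determined by their supports \cite{Th}. Takahashi \cite{Ta} and Stevenson \cite{St} obtained analogous results for singularity categories of hypersurfaces, and Hirano \cite{Hi} treated hypersurfaces in a singular ambient scheme. Let $X$ be a separated Noetherian scheme with an ample family of line bundles, and let $W$ be a section of a line bundle $L$ which is a non-zero-divisor, with zero scheme $X_0$. Hirano's theorem \cite[Theorem 5.6]{Hi} concerns the thick subcategories of the derived matrix factorization category $\DMF(X,L,W)$ that are stable under tensoring with $\DMF(X,L,0)$. They correspond to the unions of closed subsets of $X$ contained in a set $\Sing(X_0/X)$, the relative singular locus. Matsukawa later used this theorem to recover $\Sing(X_0/X)$ as the spectrum of a module category \cite{Ma}.

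In this paper we remove the hypotheses on $W$ and, apart from quasi-compactness and quasi-separatedness, those on $X$. We then ask what the set $\Sing(X_0/X)$ is.

\subsection{Relative singular locus}\label{sec:introlocus}
A point $p$ lies in $\Sing(X_0/X)$ if some coherent sheaf on $X_0$ is perfect over $X$ but not perfect over $X_0$ at $p$. Equivalently, $p$ lies in the support of some matrix factorization. So the classification is explicit only as far as one knows which supports occur. The locus is contained in
\[
\Singloc(X,W):=\{\,p\in X\mid W_p\in\m_p^2L_p\,\}.
\]
The two sets agree if $X$ is regular, and they have the same closed points if $X$ is affine and $L$ is trivial, but in general they differ \cite[Section 3]{Hi}. The reason is that a matrix factorization on an open subset need not extend to $X$, even up to direct summands \cite[Section 3.3]{EP}.

Suppose for a moment that $X$ is defined by $f_1,\dots,f_c$ in an affine space over a field of characteristic zero. A zero $p$ of $W$ lies in $\Singloc(X,W)$ exactly when the Lagrange equation $dW=\sum t_i\,df_i$ has a solution in $k(p)$. Our criterion asks for a solution without poles.

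In general, a \emph{presentation} of $(X,L,W)$ is a closed immersion of $X$ into a separated regular Noetherian scheme $P$, together with an extension of $L$ to $P$ and an extension $\widetilde W$ of $W$. One exists whenever $X$ is a closed subscheme of a separated regular Noetherian scheme (Lemma \ref{lem:pres}), for example if $X$ is quasi-projective over a field or over $\bZ$. Let $\cJ\subset\cO_P$ be the ideal of $X$. For a zero $p\in X$ of $W$, let $Z=\overline{\{p\}}$ with its reduced structure, put $\cN=(\cJ\otimes L)\otimes\cO_Z$, and let $\n\subset\cO_{P,p}$ be the maximal ideal. The inclusion $\cJ_p\subset\n$ induces a map
\[
\partial:\cN_p\longrightarrow \n/\n^2\otimes L .
\]
A \emph{finite multiplier} at $p$ consists of a finite surjection $g:Z'\to Z$ from an integral scheme and a section $t\in\Gamma(Z',g^*\cN)$ such that $\partial t=[\widetilde W]$ at the generic point of $Z'$.

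\subsection{Main results}
On a scheme with too few vector bundles, Hirano's statement fails for $\DMF(X,L,W)$ (Remark \ref{rem:double}). As with perfect complexes, one has to allow objects that are only locally matrix factorizations. They form a triangulated category $\PMF(X,L,W)$, which agrees with $\DMF(X,L,W)$ up to direct summands if $X$ is separated, Noetherian and has the resolution property. A thick subcategory is a \emph{$\otimes$-submodule} if it is stable under tensoring with $\PMF(X,L,0)$. We write $\Sing(X,W)$ for the union of the supports of all objects. Under Hirano's hypotheses this is $\Sing(X_0/X)$. Recall that a \emph{Thomason subset} is a union of closed subsets with quasi-compact complements.

\begin{thm}[Theorem \ref{thm:class}, Corollary \ref{cor:class}]\label{A}
Let $X$ be a quasi-compact quasi-separated scheme, and let $W$ be any section of a line bundle $L$. Taking supports gives a bijection
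\[
\left\{\begin{array}{c}\text{thick $\otimes$-submodules}\\ \text{of }\PMF(X,L,W)\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{Thomason subsets of }X\\ \text{contained in }\Sing(X,W)\end{array}\right\}.
\]
If $X$ is separated, Noetherian and has the resolution property, the same holds for $\DMF(X,L,W)$.
\end{thm}

Once the category is in place, the proof follows the tensor nilpotence method of Thomason and Hirano. The next theorem makes the right-hand side explicit.

\begin{thm}[Propositions \ref{prop:suff}, \ref{prop:nec}, Corollary \ref{cor:dW}]\label{B}
Fix a presentation of $(X,L,W)$. Let $p\in X$ be a zero of $W$, with closure $Z$.
\begin{itemize}
\item[$(1)$] If there is a finite multiplier at $p$, then $p\in\Sing(X,W)$.
\item[$(2)$] The converse holds if $X$ is a local complete intersection at all points of $Z$.
\item[$(3)$] The converse holds if $P$ is smooth over a field of characteristic zero and $\dim Z\le1$.
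\end{itemize}
In particular, let $X$ be affine of finite type over a field of characteristic zero, and assume that $X$ is a local complete intersection along $Z$ or that $\dim Z\le 1$. Then $p\in\Sing(X,W)$ if and only if $dW$ is zero in $\nu^*(\Omega_X\otimes L)$, where $\nu:Z^\nu\to X$ is the normalization of $Z$.
\end{thm}

For a complete intersection in a regular affine scheme, this criterion is closely related to the support theory of Stevenson \cite{St} and Burke--Walker \cite{BuW}; see also \cite{Ma} for local complete intersections. Parts (1) and (3) put no condition on the singularities.

One would like such a formula for all $X$. Our last theorem shows that no effective one exists. Recall that a \emph{$\otimes$-generator} is an object contained in no proper thick $\otimes$-submodule.

\begin{thm}[Theorem \ref{thm:encode}, Corollary \ref{cor:undec}]\label{C}
From a finitely presented group $G$ one can effectively construct a Gorenstein affine scheme $X$ of dimension three and of finite type over $\bQ$, and a non-zero-divisor $W\in\Gamma(X,\cO_X)$, such that $\Singloc(X,W)$ is an irreducible closed surface $Z$, with generic point $\eta$, and
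\[
\Sing(X_0/X)=\begin{cases}Z&\text{if $G$ has a nontrivial finite quotient,}\\ Z\setminus\{\eta\}&\text{otherwise.}\end{cases}
\]
Hence no algorithm decides whether a given point lies in $\Sing(X_0/X)$, or whether $\DMF(X,\cO_X,W)$ has a $\otimes$-generator. The same holds with ``reduced and Cohen--Macaulay'' in place of ``Gorenstein''.
\end{thm}

Over $\bQ$, the last criterion of Theorem \ref{B} can be checked with Gr\"obner bases. Therefore ``local complete intersection'' cannot be weakened to ``Gorenstein'' in Theorem \ref{B}(2), and the bound in Theorem \ref{B}(3) is optimal. Dimension three in Theorem \ref{C} is also the least possible for the membership problem, since in smaller dimension Theorem \ref{B}(3) applies to every zero of a non-zero-divisor.

\subsection{Plan of the paper}
Section 2 defines $\PMF(X,L,W)$ and compares it with $\DMF(X,L,W)$. Section 3 proves Theorem \ref{A}. Section 4 proves Theorem \ref{B} and gives examples. Section 5 proves Theorem \ref{C}.

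\section{Perfect factorizations}

\subsection{The category of perfect factorizations}
From now on we omit $L$ from the notation for categories. A \emph{matrix factorization} of $W$ is a sequence of vector bundles $F^i$ with $F^{i+2}=F^i\otimes L$, together with periodic maps $d:F^i\to F^{i+1}$ satisfying $d^2=W$. When $L$ is trivial we view it as a $\bZ/2$-graded bundle with an odd endomorphism. We write $(a,b)$ for the factorization $\cO\xrightarrow{a}\cO\xrightarrow{b}L$ of $ab$.

Matrix factorizations form a pretriangulated dg category $\mf(X,W)$, which we regard as a stable $\infty$-category. Its homotopy category is $\KMF(X,W)$. The quotient by the thick subcategory generated by the totalizations of short exact sequences is $\DMF(X,W)$. Tensor products add potentials, and duals change their sign. We globalize by descent, an approach familiar from \cite{BRTV}.

\begin{dfn}
The category $\PMF(X,W)$ of \textbf{perfect factorizations} is the homotopy category of the global sections of the Zariski sheafification of $U\mapsto\mf(U,W|_U)$.
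\end{dfn}

\begin{lem}\label{lem:formal}
The categories $\PMF$ are triangulated and have the following properties.
\begin{itemize}
\item[$(1)$] Every object is locally isomorphic to a matrix factorization. If $X$ is affine, the functor $\KMF(X,W)\to\PMF(X,W)$ is fully faithful.
\item[$(2)$] If $X=U_1\cup U_2$, then objects on $U_1$ and $U_2$ can be glued along any isomorphism on $U_{12}=U_1\cap U_2$, and there is a natural exact sequence
\[
\Hom_{U_{12}}(E,F[-1])\xrightarrow{\delta}\Hom_X(E,F)\to\bigoplus_{i=1,2}\Hom_{U_i}(E,F)\to\Hom_{U_{12}}(E,F).
\]
\item[$(3)$] Pull-backs, tensor products and duals extend to $\PMF$, with the usual adjunctions. Making a complex periodic defines a functor $\operatorname{Perf}X\to\PMF(X,0)$ compatible with pull-backs.
\end{itemize}
\end{lem}

\begin{proof}
Sheafification preserves stability, is locally essentially surjective, and sheafifies the presheaves of morphisms. For matrix factorizations $E$ and $F$, the presheaf $\Gamma(-,\mathcal Hom(E,F))$ already satisfies descent on affine opens, because $\mathcal Hom(E,F)$ is a complex of quasi-coherent sheaves. This gives (1), and (2) is the sheaf condition. For (3), sheafification commutes with finite products, dualizability is a local property, and $\operatorname{Perf}$ is the sheafification of the dg categories of bounded complexes of vector bundles.
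\end{proof}

\subsection{Comparison with derived matrix factorizations}
Call a scheme \emph{good} if it is separated, Noetherian and has the resolution property. Separated regular Noetherian schemes are good, and so are schemes quasi-projective over a good scheme. Let $\Dco(X,W)$ be the coderived category of factorizations with quasi-coherent components \cite{EP}, and let $\Dsg$ denote the singularity category. We use the following known results.

\begin{thm}\label{thm:known}
Let $X$ be good.
\begin{itemize}
\item[$(1)$] $\Dco(X,W)$ is equivalent to the homotopy category of factorizations with injective components. The functor $\DMF(X,W)\to\Dco(X,W)$ is fully faithful, and its image consists of compact objects. If $X$ is affine, then $\KMF(X,W)=\DMF(X,W)$.
\item[$(2)$] If $W$ is a non-zero-divisor, the cokernel functor identifies $\DMF(X,W)$ with the full subcategory of $\Dsg(X_0)$ of objects whose direct image on $X$ is perfect.
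\item[$(3)$] $\Dsg(X)$ is, up to direct summands and compatibly with restriction to open subsets, the category of compact objects in the homotopy category $S(X)$ of acyclic complexes of injective quasi-coherent sheaves.
\end{itemize}
\end{thm}

For (1) see \cite[Proposition 1.5, Corollary 2.3]{EP} and \cite[Proposition 2.12, Lemma 2.14]{Hi}. Part (2) is \cite{Or} and \cite[Theorem 2.7]{EP}, and (3) is \cite[Theorem 1.1, Section 6]{Kr}.

A \emph{multiple} of an object is a nonempty finite direct sum of its shifts. If $M$ is a direct summand of an object of a full triangulated subcategory, then its multiple $M\oplus M[1]$ lies in that subcategory, being the cone of an idempotent.

\begin{prop}\label{prop:compare}
Let $X$ be good, and let $W$ be arbitrary.
\begin{itemize}
\item[$(1)$] $\PMF(X,W)$ is the full subcategory of $\Dco(X,W)$ of objects locally isomorphic to matrix factorizations.
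\item[$(2)$] $\DMF(X,W)$ is a full subcategory of $\PMF(X,W)$ containing a multiple of every object.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $j$ be an open immersion. Both $j^*$ and $j_*$ preserve injective components. Hence $j_*$ gives a fully faithful right adjoint to $j^*$ on coderived categories, and it commutes with direct sums and with restriction to open subsets. Injective sheaves are flasque, so their Mayer--Vietoris sequences are exact. It follows that the stable $\infty$-categories $\Dco(U,W)$ send the square of a union of two open sets to a cartesian square, the inverse functor being the fibre product of the direct images. As $X$ is Noetherian, they form a sheaf. The functor from $\mf(-,W)$ to this sheaf is fully faithful on affine opens by Theorem \ref{thm:known}(1). So its sheafification is fully faithful, with the stated image.

(2) Fullness follows from (1) and Theorem \ref{thm:known}(1). Let $F\in\PMF(X,W)$, and assume first that $W$ is a non-zero-divisor. By induction on the size of an open cover, and after replacing $F$ by a multiple, we may assume that $X=U_1\cup U_2$ and that $F|_{U_i}\cong F_i\in\DMF(U_i,W)$. The resulting isomorphism $F_1\cong F_2$ on $U_{12}$ belongs to $\DMF(U_{12},W)$. Glue the objects $\Cok F_i$ along it to an object $M\in S(X_0)$, using direct images of complexes of injectives as in (1).

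By the Mayer--Vietoris sequence $M$ is compact, so $M\oplus M[1]\in\Dsg(X_0)$. Its direct image on $X$ is perfect, since this can be checked on each $U_i$. Thus $M\oplus M[1]\cong\Cok G$ with $G\in\DMF(X,W)$. Since $\Cok$ is fully faithful, we obtain isomorphisms $G\cong F\oplus F[1]$ on $U_1$ and $U_2$ that agree on $U_{12}$. By Lemma \ref{lem:formal}(2) they come from a global isomorphism.

For general $W$, let $\pi:X'\to X$ be the total space of $\cO\oplus L$, with tautological sections $u,v$. Then $\pi^*W+uv$ is a non-zero-divisor, so a multiple of $\pi^*F\otimes(u,v)$ is a matrix factorization. Its restriction to the zero section is a multiple of $F$.
\end{proof}

\subsection{Supports}
Over a field, all matrix factorizations of a nonzero element are contractible, and a factorization of $0$ is isomorphic in $\KMF$ to its cohomology. Over a local ring, row and column operations split a matrix factorization into a contractible one and a \emph{minimal} one, whose entries lie in the maximal ideal.

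For $F\in\PMF(X,W)$, let $F(p)$ be the pull-back to $\Spec k(p)$, and put
\[
\Supp F=\{\,p\mid F(p)\ne0\,\},\qquad \Sing(X,W)=\bigcup_F\Supp F .
\]
If $F$ is a $\bZ/2$-graded matrix factorization of total rank $n$, then
\begin{equation}\label{eq:rank}
\Supp F=\{\,p\mid \operatorname{rank}d(p)<n/2\,\}.
\end{equation}
So supports are closed, and their complements are quasi-compact if $X$ is. Minimal factorizations show that $F$ vanishes near each point outside its support, and that $\Sing(X,W)\subset\Singloc(X,W)$. At a point where both potentials vanish, the K\"unneth formula shows that $(E\otimes F)(p)\neq0$ if and only if $E(p)\ne0$ and $F(p)\neq0$. If $X$ is good and $W$ is a non-zero-divisor, then $\Sing(X,W)=\Sing(X_0/X)$ by Proposition \ref{prop:compare} and \cite[Proposition 3.5]{Hi}.

\section{Tensor nilpotence and classification of thick submodules}

In this section $X$ is quasi-compact and quasi-separated. The arguments are modelled on \cite[Section 3]{Th} and \cite[Sections 4 and 5]{Hi}. For $\DMF$ of a separated Noetherian scheme, the next two statements are in \cite[Lemma 4.2, Proposition 5.5]{Hi}.

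\begin{lem}\label{lem:nilp}
Let $f:\cO_X\to G$ be a morphism in $\PMF(X,0)$ with $f(p)=0$ for all $p\in X$. Then $f^{\otimes n}=0$ for some $n$.
\end{lem}

\begin{proof}
If $f^{\otimes n}$ vanishes on $U_1$ and on $U_2$, then $f^{\otimes n}=\delta(g)$ on $U_1\cup U_2$ for some $g$. Hence $f^{\otimes 2n}=\delta\bigl((f^{\otimes n}\otimes1)\circ g\bigr)=0$ there. So we may assume that $X=\Spec R$, that $G$ is a $\bZ/2$-graded complex of finite free modules, and that $f$ is a cycle of $G$.

These data are defined over a finitely generated subring $R_0$. The set of points of $\Spec R_0$ at which $f$ is not a boundary in the fibre is constructible, and its preimage in $\Spec R$ is empty. Its preimage is therefore already empty for some larger finitely generated subring. Thus we may assume that $R$ is Noetherian.

Let $C$ be the colimit of the complexes $G^{\otimes n}$ along the maps $f\otimes(-)$. It is a complex of flat modules with exact fibres, and it suffices to show that $C$ is exact. Otherwise choose an ideal $I$ maximal such that $C/IC$ is not exact. A prime filtration of $R/I$ shows that $I$ is prime. By maximality, every $a\notin I$ acts invertibly on $H(C/IC)$. So $H(C/IC)=H(C\otimes k(I))=0$, a contradiction.
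\end{proof}

\begin{prop}\label{prop:gen}
Let $E,F\in\PMF(X,W)$ with $\Supp E\subset\Supp F$. Then $E$ lies in the thick $\otimes$-submodule $\langle F\rangle^\otimes$ generated by $F$.
\end{prop}

\begin{proof}
Let $a:G\to\cO_X$ be the fibre of the unit $\cO_X\to F^\vee\otimes F$. At a point $p\in\Supp F$ the unit is a split monomorphism, so $a(p)=0$. At the other points $(E^\vee\otimes E)(p)=0$. Hence the morphism $f:\cO_X\to G^\vee\otimes E^\vee\otimes E$ adjoint to $a\otimes E$ vanishes at every point, and $f^{\otimes n}=0$ for some $n$.

Composing with the multiplication $(E^\vee\otimes E)^{\otimes n}\to E^\vee\otimes E$ shows that $a^{\otimes n}\otimes E=0$. So $E$ is a direct summand of $\Cone(a^{\otimes n})\otimes E$. This object is an iterated extension of the objects $G^{\otimes i}\otimes\Cone(a)\otimes E\cong(G^{\otimes i}\otimes F^\vee\otimes E)\otimes F$, which lie in $\langle F\rangle^\otimes$.
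\end{proof}

\begin{thm}\label{thm:class}
The maps $\cT\mapsto\bigcup_{F\in\cT}\Supp F$ and $Y\mapsto\{F\mid\Supp F\subset Y\}$ are inverse bijections between the thick $\otimes$-submodules of $\PMF(X,W)$ and the Thomason subsets of $X$ contained in $\Sing(X,W)$. Every closed subset of $X$ with quasi-compact complement that is contained in $\Sing(X,W)$ is the support of an object.
\end{thm}

\begin{proof}
Let $Z$ be closed with quasi-compact complement. In the constructible topology $Z$ is compact and supports are open. So if $Z$ is covered by the supports of objects of $\cT$, then, taking a finite direct sum, we find $F\in\cT$ with $Z\subset\Supp F$.

For $Z=\Supp E$, Proposition \ref{prop:gen} now gives $E\in\cT$. Thus $\cT$ is recovered from its support. If $Z\subset\Sing(X,W)$, take $\cT=\PMF(X,W)$, and choose a perfect complex $K$ with support $Z$ \cite[Lemma 3.4]{Th}. Then $\Supp(K\otimes F)=Z$. This proves the last assertion, and it shows that $Y$ is recovered from its submodule.
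\end{proof}

\begin{cor}\label{cor:class}
If $X$ is good, Theorem \ref{thm:class} holds with $\DMF$ in place of $\PMF$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:compare}(2) to $W$ and to $0$. An object and its multiples have the same support and generate the same thick subcategory.
\end{proof}

\begin{rem}\label{rem:double}
Let $X$ be the affine plane with doubled origin, and let $W=xy$. Then $\Sing(X_0/X)$ consists of the two origins. All vector bundles on $X$, and all maps between them, come from the plane. So no matrix factorization is supported at just one origin, and the passage to $\PMF$ is necessary.
\end{rem}

\section{Relative singular locus and Lagrange multipliers}

\begin{lem}\label{lem:pres}
If $X$ is a closed subscheme of a separated regular Noetherian scheme $P_0$, then $(X,L,W)$ has a presentation with $P$ smooth over $P_0$.
\end{lem}

\begin{proof}
A surjection onto $L$ from a vector bundle $\mathcal E$ on $P_0$ gives a closed immersion $X\to\mathbb P(\mathcal E)$ with $\cO(1)|_X=L$. The section $W$ lifts it to the total space $P$ of $\cO(1)$. Take for $\widetilde W$ the tautological section.
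\end{proof}

We fix a presentation and a zero $p$ of $W$, and use the notation of \S\ref{sec:introlocus}. Note that $X$ is good.

\subsection{From multipliers to matrix factorizations}
A multiplier will give matrix factorizations on affine open sets that generate the same thick subcategories on overlaps. The next lemma lets us glue them. We write $\thick(G)$ and $\Loc(G)$ for the thick and the localizing subcategory generated by $G$, with no tensor action involved.

\begin{lem}\label{lem:extend}
Let $G$ be a matrix factorization on a Noetherian affine scheme $Y$, and let $j:V\to Y$ be an open immersion. If $E\in\PMF(V,W)$ lies locally in $\thick(G)$, then a multiple of $E$ is the restriction of an object of $\thick(G)\subset\PMF(Y,W)$.
\end{lem}

\begin{proof}
We work in the coderived categories. Cover $V$ by principal open sets $D(f_1),\dots,D(f_r)$ of $Y$ on which $E$ lies in $\thick(G)$. By Mayer--Vietoris, $E$ is built in finitely many steps from the direct images of its restrictions to the intersections $D(f)$ of these sets. Such a direct image lies in $\thick(G|_V[1/f])$, and $G|_V[1/f]$ is a homotopy colimit of copies of $G|_V$. Hence $E\in\Loc(G|_V)$. It is compact by Proposition \ref{prop:compare} and Theorem \ref{thm:known}(1).

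The functor $j_*j^*$ is the tensor product with the \v Cech complex of the $f_i$. So $j_*$ maps $\Loc(G|_V)$ into $\Loc(G)$, and $j^*:\Loc(G)\to\Loc(G|_V)$ is a Verdier localization. An object of its kernel is isomorphic to its tensor product with the stable Koszul complex of the $f_i$. Thus the kernel is generated by the compact object $G\otimes K(f_1,\dots,f_r)$, where $K$ denotes the Koszul complex.

In this situation Neeman's localization theorem \cite[Theorem 2.1]{Ne} says that $E$ is a direct summand of the restriction of a compact object, and that $E\oplus E[1]$ is the restriction of a compact object $M$ of $\Loc(G)$. Finally $M\oplus M[1]$ lies in the triangulated subcategory generated by $G$.
\end{proof}

\begin{prop}\label{prop:suff}
If there is a finite multiplier $(g:Z'\to Z,\ t)$ at $p$, then $p\in\Sing(X,W)$.
\end{prop}

\begin{proof}
In the first three steps we assume that $g$ is the identity.

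\smallskip
{\sf Step 1.} Let $U=\Spec Q\subset P$ be a connected affine neighbourhood of $p$ on which $L$ is trivial, and let $J\subset\p\subset Q$ be the ideals of $X$ and $Z$. Lift $t\in J/\p J$ to $\tilde t\in J$, and put $w=\widetilde W-\tilde t$. Then $w$ restricts to $W$, and $w\in\p^2Q_\p$.

We have $p\in\Sing(U,w)$. This is clear if $w=0$. Otherwise $Q/(w)$ is singular at $\p$, and we apply Theorem \ref{thm:known}(2) to the module $Q/\p$. By Corollary \ref{cor:class} there is a matrix factorization $\widetilde G$ of $w$ on $U$ with support $Z\cap U$. Its restriction $G$ to $X\cap U$ is a matrix factorization of $W$ with the same support.

\smallskip
{\sf Step 2.} We show that $\thick(G)$ does not depend on the choices. An object of $\KMF(U,0)$ is an extension of its boundaries by its cycles. Both have zero differential and, as $Q$ is regular, finite projective resolutions. By Theorem \ref{thm:known}(1) we get $\KMF(U,0)=\thick(\cO_U)$. Hence every thick subcategory of $\KMF(U,w)$ is a $\otimes$-submodule.

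Let $w'$, $\widetilde G'$, $G'$ come from other choices. Then $w-w'=\sum_{i=1}^r a_if_i$ with $a_i\in\p$ and $f_i\in J$. The object $\widetilde G'\otimes\bigotimes_i(a_i,f_i)$ is a matrix factorization of $w$ supported in $Z$, so it lies in $\thick(\widetilde G)$ by Corollary \ref{cor:class}. The $f_i$ vanish on $X$, and therefore
\[
G'\otimes K(a_1,\dots,a_r)\in\thick(G).
\]
Each $a_i$ acts nilpotently on any matrix factorization $M$ supported in $Z$. So $M$ is a direct summand of $M\otimes K(a_i^n)\in\thick(M\otimes K(a_i))$ for large $n$. Applying this $r$ times gives $G'\in\thick(G)$, and the claim follows by symmetry.

\smallskip
{\sf Step 3.} Cover $X$ by finitely many affine open sets $Y_\alpha$, each of which either is as in Step 1, with its factorization $G_\alpha$, or misses $Z$, in which case $G_\alpha=0$. Assume $p\in Y_1$. By Step 2, $G_\alpha$ and $G_\beta$ generate the same thick subcategory locally on $Y_\alpha\cap Y_\beta$.

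We construct inductively an object $E_m$ on $V_m=Y_1\cup\dots\cup Y_m$ such that $E_m(p)\ne0$ and $E_m$ lies locally in $\thick(G_\alpha)$ on $V_m\cap Y_\alpha$, for every $\alpha$. Put $E_1=G_1$. By Lemma \ref{lem:extend}, a multiple of $E_m$ is isomorphic on $V_m\cap Y_{m+1}$ to an object of $\thick(G_{m+1})$. Gluing the two gives $E_{m+1}$. The last of these objects shows that $p\in\Sing(X,W)$.

\smallskip
{\sf Step 4.} Now let $g$ be arbitrary. A surjection onto $g_*\cO_{Z'}$ from a vector bundle $\mathcal E$ on $P$ embeds $Z'$ as a closed subscheme of $P'=\mathbb P(\mathcal E\oplus\cO)$. Put $X'=X\times_PP'$, with projection $\pi:X'\to X$. The ideal of $X'$ in $P'$ is the pull-back of $\cJ$. So $(\mathrm{id},t)$ is a finite multiplier for $\pi^*W$ at the generic point of $Z'$. By Step 3 and Corollary \ref{cor:class}, there is a matrix factorization $F'$ of $\pi^*W$ with support $Z'$.

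After twisting by $\cO(n)$ with $n\gg0$, the components of $F'$ have no higher cohomology on the fibres of $\pi$. Then $\pi_*F'$ is a matrix factorization of $W$, and $(\pi_*F')(p)$ computes the hypercohomology of the complex $C=F'|_{\pi^{-1}(p)}$. The cohomology sheaves of $C$ are supported on the finite set $g^{-1}(p)$. They are not all zero. Indeed, an exact complex of vector bundles on the regular scheme $\pi^{-1}(p)$ has locally free cycles, and so has empty support. Hence the hypercohomology is nonzero, and $p\in\Supp\pi_*F'$.
\end{proof}

\subsection{From matrix factorizations to multipliers}
We obtain multipliers as eigenvalues or traces of a version of Eisenbud's operators \cite[Section 1]{Ei}.

\begin{prop}\label{prop:nec}
Let $p\in\Sing(X,W)$. There is a finite multiplier at $p$ in each of the following cases.
\begin{itemize}
\item[$(1)$] $X$ is a local complete intersection at all points of $Z$.
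\item[$(2)$] $P$ is smooth over a field of characteristic zero and $\dim Z\le1$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a matrix factorization $F$ on $X$ and an index $i$ with $H:=H^i(F(p))\neq0$. Let $\Spec Q\subset P$ be an affine open set meeting $Z$ on which $L$ and the components of $F$ are trivial, and let $J\subset Q$ be the ideal of $X$. Lift $d$ to an odd endomorphism $\tilde d$ of a free $Q$-module $\widetilde F$. The matrix $\widetilde W-\tilde d^{\,2}$ has entries in $J$ and commutes with $\tilde d$. So it defines a closed morphism
\[
T:F\longrightarrow F\otimes J/J^2\otimes L .
\]

This construction is natural up to homotopy. Let $\phi:F\to F'$ be a closed morphism of degree zero, with lift $\tilde\phi$. Then $h=\tilde d'\tilde\phi-\tilde\phi\tilde d$ has entries in $J$, and $\tilde d'h+h\tilde d=\tilde d'^{\,2}\tilde\phi-\tilde\phi\tilde d^{\,2}$. Thus $\phi T-T'\phi$ is null-homotopic. In particular the induced map $T_H:H\to H\otimes\cN_p$ is independent of the chart and the lift. We record two properties.

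\begin{itemize}
\item[(a)] $(1\otimes\partial)T_H(v)=v\otimes[\widetilde W]$ for all $v\in H$. Indeed, if $\tilde v\in\widetilde F_p$ lifts a cycle, then $\tilde d\tilde v\in\n\widetilde F_p$, so the class of $\tilde d^{\,2}\tilde v$ in $F(p)\otimes\n/\n^2$ is a boundary.
\item[(b)] Let $A$ be the coordinate ring of $Z$ in the chart, let $A\subset B\subset k(p)$ be a ring, and let $\ell:\cN\otimes_A B\to B$ be a linear form. Then the eigenvalues of $(1\otimes\ell)T_H$ are integral over $B$. Indeed, this operator is induced on a subquotient of $F^i\otimes k(p)$ by a matrix with entries in $B$.
\end{itemize}

In case (1), $\cJ/\cJ^2$ is locally free near $Z$, and $\cN$ is a vector bundle. In a local basis, the components of $T$ are closed endomorphisms of $F$. Naturality, applied to these endomorphisms, shows that they commute up to homotopy. So the components of $T_H$ commute, and they have a common eigenvector $v$ over a finite extension $K'$ of $k(p)$. Write $T_H(v)=v\otimes t$ with $t\in\cN_p\otimes K'$. By (a), $\partial t=[\widetilde W]$. Let $Z'$ be the reduced closure of the image of $t$ in the total space of $\cN$. By (b), applied in every chart with $B=A$, the scheme $Z'$ is finite over $Z$. Its tautological section is a finite multiplier.

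In case (2), put $t=\operatorname{tr}(T_H)/\dim H\in\cN_p$. By (a), $\partial t=[\widetilde W]$. On the normalization $Z^\nu$, the quotient $\overline\cN$ of $\cN\otimes\cO_{Z^\nu}$ by its torsion is a vector bundle. By (b), the coordinates of $t$ in a local basis of $\overline\cN$ are integral over $\cO_{Z^\nu}$, hence regular. So $t\in\Gamma(Z^\nu,\overline\cN)$. The torsion subsheaf has finite support and no $H^1$, so $t$ lifts to a section of $\cN\otimes\cO_{Z^\nu}$.
\end{proof}

\begin{cor}\label{cor:dW}
Let $X$ be affine of finite type over a field of characteristic zero. Assume that $X$ is a local complete intersection along $Z$, or that $\dim Z\le1$. Then $p\in\Sing(X,W)$ if and only if $dW=0$ in $\nu^*(\Omega_X\otimes L)$, where $\nu:Z^\nu\to X$ is the normalization of $Z$.
\end{cor}

\begin{proof}
The section $dW$ is well defined along $Z$, since $W|_Z=0$. Take $P$ smooth. If a finite multiplier exists, then normalizing $Z'$ and taking the trace divided by the degree gives one with $Z'=Z^\nu$. The map $\n/\n^2\to\Omega_P\otimes k(p)$ is injective in characteristic zero, and $\Omega_P$ is locally free. So a multiplier on $Z^\nu$ is the same as a section of $\nu^*(\cJ\otimes L)$ whose image in $\nu^*(\Omega_P\otimes L)$ is $d\widetilde W$. Now use the conormal sequence and the affineness of $Z^\nu$.
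\end{proof}

\begin{exa}
We work over $\mathbb C$.

$(1)$ Let $X=\{xy=z^2w\}\subset\mathbb A^4$ and $W=zw$, and let $Z$ be the $z$-axis. All of $Z$ lies in $\Singloc(X,W)$, so the obstruction in \cite[Proposition 3.10(2)]{Hi} does not apply. However, the only multiplier is $z^{-1}(z^2w-xy)$, which has a pole on every finite cover. So no matrix factorization has support $Z$.

$(2)$ The locus $\Sing(X,W)$ cannot be computed from an open cover. Let $P$ be the total space of $\cO\oplus\cO(1)^{\oplus2}$ over $\mathbb P^1_{x:y}$, with tautological sections $u,v,w$ and zero section $Z$. Put $X=\{x^2u=v^2,\ y^2u=w^2\}$, $L=\cO(2)$ and $W=xyu$. A multiplier is a pair of functions with $t_1x^2+t_2y^2=xy$. Such a pair exists on each of the charts $x\neq0$ and $y\ne0$. It does not exist on a finite cover of $\mathbb P^1$, where all functions are constant. So $Z$ is a support on both charts, but not on $X$.
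\end{exa}

\section{Undecidability of the relative singular locus}

In this section $\Bbbk$ is a field of characteristic zero and $L$ is trivial. The idea of encoding noncommutative algebra in the quadratic relations of a commutative ring has a precedent in Anick's work on Hilbert and Poincar\'e series \cite{An}.

\subsection{Commutation problems}

\begin{dfn}
A \textbf{commutation problem} consists of a finite-dimensional vector space $\fv$, three linearly independent vectors $\one,e_+,e_-\in\fv$, and a finite set $\cP\subset\fv\times\fv$. A \textbf{solution} is a nonzero finite-dimensional vector space $V$ with a linear map $\rho:\fv\to\End V$ such that
\begin{itemize}
\item $\rho(\one)=1$, and $[\rho(v),\rho(v')]=0$ for all $(v,v')\in\cP$;
\item $\rho(xy\one-x^2e_+-y^2e_-)$ is not invertible for any $x,y\in\Bbbk$.
\end{itemize}
\end{dfn}

The induction in the next proof is the one used to present Steinberg groups and Steinberg Lie algebras, see \cite{KM,ZZ}. We need a homogeneous version of it.

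\begin{lem}\label{lem:steinberg}
From a finitely presented associative $\Bbbk$-algebra $\Lambda$ one can effectively construct a commutation problem which has a solution if and only if $\Lambda$ has a nonzero finite-dimensional module.
\end{lem}

\begin{proof}
Let $B$ be the vector space with basis $z,b_1,\dots,b_m$, where the $b_r$ are the generators of $\Lambda$ and $z$ stands for its unit. After adding generators for the initial segments of the monomials in the relations, we may assume that each relation has the form $ab=c$ with $a,b,c\in B$. We include the relations $b_rz=b_r$.

Let $\fv$ be the direct sum of $\Bbbk\one$ and copies $e_{ij}(B)$ of $B$, for $1\le i\neq j\le5$. Put $e_+=e_{12}(z)$ and $e_-=e_{21}(z)$. The set $\cP$ consists of the following pairs.
\begin{itemize}
\item[(i)] $\bigl(e_{ij}(a),\,e_{kl}(b)\bigr)$, where $j\ne k$, $i\neq l$, and $a,b$ are basis vectors.
\item[(ii)] $\bigl(e_{ik}(a)+e_{il}(a'),\ e_{kj}(b)-e_{lj}(b')\bigr)$, where $i,j,k,l$ are distinct, and either $(a',b')=(a,b)$ is a pair of basis vectors, or $ab=c$ is a relation and $(a',b')=(z,c)$.
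\item[(iii)] $\bigl(e_{ij}(z)+e_{jk}(z)+e_{ki}(z),\ e_{ji}(z)+e_{kj}(z)+e_{ik}(z)\bigr)$, where $i,j,k$ are distinct.
\end{itemize}

Given a nonzero finite-dimensional module $M$, let $e_{ij}(b)$ act on $M^5$ as the matrix with the single entry $b$ in position $(i,j)$. All the listed pairs commute, and $xy\one-x^2e_+-y^2e_-$ kills $(xv,yv,0,0,0)$ for every $v\in M$. So this is a solution.

Conversely, let $\rho$ be a solution. Starting from $E_{ij}(b)=\rho(e_{ij}(b))$, we define operators $E_{ij}(w)$ for all nonempty words $w$ in the basis of $B$, such that
\begin{equation}\label{eq:st}
\begin{aligned}
{}[E_{ik}(w),E_{kj}(w')]&=E_{ij}(ww')&&(i,j,k\text{ distinct}),\\
[E_{ij}(w),E_{kl}(w')]&=0&&(j\neq k,\ i\ne l).
\end{aligned}
\end{equation}
We use induction on the length $n$ of $ww'$. For $n=2$ the second identity is (i). By (i) and (ii) the first bracket is independent of $k$, and we take it as the definition.

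Let $n\geq3$. In the second identity we may assume that $w'$ has length at least two. Write $E_{kl}(w')$ as a bracket through an index $s\notin\{i,j,k,l\}$. Both factors commute with $E_{ij}(w)$ by induction, which proves the identity. Next, for distinct $i,k,l,j$, the Jacobi identity and the induction hypothesis give
\[
[E_{ik}(w_1),E_{kj}(w_2w_3)]=[E_{ik}(w_1),[E_{kl}(w_2),E_{lj}(w_3)]]=[E_{il}(w_1w_2),E_{lj}(w_3)].
\]
So the first bracket in \eqref{eq:st} is unchanged if we change both the middle index and the place where the word is cut. There are three middle indices and at least two cuts, so any two choices are connected by such changes. This defines $E_{ij}$ on words of length $n$ and completes the induction.

Extend the $E_{ij}$ linearly to the augmentation ideal of the free algebra $\Bbbk\langle B\rangle$, and let $I$ be their common kernel. It has finite codimension, and it is a two-sided ideal by \eqref{eq:st}. By (ii) it contains $ab-zc$ for each relation $ab=c$. In particular $z$ is central in $D=\Bbbk\langle B\rangle/I$. If $z$ is not nilpotent in $D$, then $b_r\mapsto b_rz^{-1}$ makes $D[z^{-1}]$ a nonzero finite-dimensional $\Lambda$-module.

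It remains to exclude that $z^N\in I$. Let $\fh_n$ be spanned by the $E_{ij}(z^n)$ and by the elements $h=[E_{ij}(z^a),E_{ji}(z^b)]$ with $a,b\geq1$ and $a+b=n$. We say that such an $h$ has type $\{i,j\}$. If $\{k,l\}\neq\{i,j\}$, then \eqref{eq:st} and the Jacobi identity show that $[h,E_{kl}(z)]$ is a scalar multiple of $E_{kl}(z^{n+1})$. Moreover, for $s\notin\{i,j\}$, the element $h$ is a linear combination of elements of $\fh_n$ of types $\{i,s\}$ and $\{s,j\}$. For $a=b=1$ this follows from (iii) and (i). If, say, $a\ge2$, it follows by substituting $E_{ij}(z^a)=[E_{is}(z),E_{sj}(z^{a-1})]$. Hence $[\fh_n,\fh_1]\subset\fh_{n+1}$ for all $n$.

If $z^N\in I$, then $\fh_{2N}=0$, so the Lie algebra generated by $\fh_1$ is nilpotent. By Lie's theorem $\rho(e_+)$ and $\rho(e_-)$ are simultaneously triangularizable over $\overline\Bbbk$. Then $\det\rho(xy\one-x^2e_+-y^2e_-)$ is a product of forms $xy-\lambda x^2-\mu y^2$. This is a nonzero polynomial, which contradicts the definition of a solution.
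\end{proof}

\subsection{A surface attached to a commutation problem}
Fix a commutation problem and a basis $\cV$ of $\fv$ containing $\one,e_+,e_-$. Without changing the solutions, we remove from $\cP$ the pairs with a zero entry and add the pairs $(v,v)$ with $v\in\cV$.

Let $\bE=\Bbbk^2\oplus\fv\oplus\fv$, with points $(\alpha_1,\alpha_2;v_1,v_2)$. We write $\epsilon_1,\epsilon_2$ for the basis of $\Bbbk^2$, and $v^{(1)},v^{(2)}$ for the two copies of $v\in\fv$. Let $W$ be the quadratic form on $\bE$ given by the coefficient of $\one$ in $\alpha_1v_1+\alpha_2v_2$. Consider the quadric cone
\[
Z=\{\,(b\one-ae_+-ce_-)^{(1)}\mid b^2=ac\,\}
\]
with generic point $\eta$, and the planes spanned by the following pairs of vectors.
\begin{itemize}
\item[(a)] $(\epsilon_1,\epsilon_2)$ and $(\epsilon_1,\one^{(1)})$; also $(\epsilon_1,v^{(2)})$ and $(\epsilon_2,v^{(1)})$ for $v\in\cV$.
\item[(b)] $\bigl((c_1u_1+\dots+c_{l-1}u_{l-1})^{(i)},\,u_l^{(i)}\bigr)$ for $i=1,2$ and $2\le l\le r$. Here $c_1u_1+\dots+c_ru_r$, with distinct $u_j\in\cV$ and $c_j\neq0$, runs through the expansions of $\one-e_+-e_-$ and of the vectors occurring in $\cP$.
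\item[(c)] $(v^{(1)},v'^{(2)})$ for $(v,v')\in\cP$.
\item[(d)] $(\epsilon_1-\epsilon_2,\ v^{(1)}+v^{(2)})$ for $v\in\cV$.
\end{itemize}
On $Z$ and on each of these planes we have
\begin{equation}\label{eq:W}
\alpha_1v_1+\alpha_2v_2=W\cdot\one .
\end{equation}
Let $C\subset\mathbb P(\bE)$ be the reduced union of the corresponding conic and lines, and put
\[
R=\bigoplus_{n\in\bZ}H^0(C,\cO_C(n)),\qquad S=\Spec R .
\]

\begin{lem}\label{lem:surface}
The scheme $S$ is a reduced Cohen--Macaulay surface of finite type, whose irreducible components are $Z$ and the planes above. Moreover $R_0=\Bbbk$ and $R_1=\bE^*$.
\end{lem}

\begin{proof}
The ring $R$ embeds into the product of the coordinate rings of $Z$ and of the planes. It surjects onto each factor, since lines and conics are projectively normal. So $R$ is reduced and finitely generated, with the stated components. As a full section ring it has depth two at the vertex, and hence it is Cohen--Macaulay.

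The lines (a) join all the coordinate points of $\mathbb P(\bE)$ into a connected set, and each of them passes through two coordinate points. Each later line, in the order listed, is spanned by two points on earlier lines. The conic meets the lines in at least the three points $e_+^{(1)}$, $e_-^{(1)}$ and $(\one-e_+-e_-)^{(1)}$. So $C$ is connected, and $R_0=\Bbbk$. A section of $\cO_C(1)$ vanishing at the coordinate points vanishes successively on all the lines, and then on the conic, where it has degree two. Hence $R_1=\bE^*$.
\end{proof}

In particular, \eqref{eq:W} holds on $S$.

\begin{prop}\label{prop:surface}
We have $Z\setminus\{\eta\}\subset\Sing(S,W)$. The point $\eta$ lies in $\Sing(S,W)$ if and only if the commutation problem has a solution.
\end{prop}

\begin{proof}
On $Z$ we have $\alpha_1=\alpha_2=0$ and $v_2=0$. Differentiating \eqref{eq:W} and restricting to $Z$ therefore gives
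\[
dW=b\,d\alpha_1,\qquad a\,d\alpha_1=c\,d\alpha_1=0\qquad\text{in }\Omega_S\otimes\cO_Z .
\]
Let $\Spec A$ be the normalization of an integral curve in $Z$. In the Dedekind domain $A$, the relation $b^2=ac$ implies $b\in(a,c)$. So $dW=0$ in $\Omega_S\otimes A$, and the curve lies in $\Sing(S,W)$ by Corollary \ref{cor:dW}. These curves cover $Z\setminus\{\eta\}$.

Let $(V,\rho)$ be a solution. On $V\otimes\bigwedge(\zeta_1,\zeta_2)\otimes R$, with $\zeta_1,\zeta_2$ odd, put
\[
d=\alpha_1\frac{\partial}{\partial\zeta_1}+\alpha_2\frac{\partial}{\partial\zeta_2}+\rho(v_1)\zeta_1+\rho(v_2)\zeta_2 .
\]
Then $d^2=\rho(\alpha_1v_1+\alpha_2v_2)+[\rho(v_1),\rho(v_2)]\zeta_1\zeta_2$. The commutator vanishes on every component of $S$, so $d^2=W$ by \eqref{eq:W}. On $Z$ we have $d=\rho(v_1)\zeta_1$. At the points $v_1=xy\one-x^2e_+-y^2e_-$, which are dense in $Z$, its rank is less than $2\dim V$. By \eqref{eq:rank}, the support of this matrix factorization contains $Z$.

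Conversely, suppose that the support of some matrix factorization contains $Z$. Localize at the vertex $\m=R_{>0}$ and remove a contractible summand. We obtain a minimal factorization $(V\otimes R_\m,d)$, where $V\neq0$ is a $\bZ/2$-graded vector space. Since $R_1=\bE^*$, the class of $d$ modulo $R_{\geq2}$ is a linear map $\delta$ from $\bE$ to the odd endomorphisms of $V$.

Let $\xi$ be a $\Bbbk$-point of one of the components of $S$. The pull-back of $d$ along $\lambda\mapsto\lambda\xi$ is a matrix $\lambda\delta(\xi)+O(\lambda^2)$ over $\Bbbk[\lambda]_{(\lambda)}$, with square $\lambda^2W(\xi)$. Hence
\begin{equation}\label{eq:delta}
\delta(\xi)^2=W(\xi).
\end{equation}
If $\xi\in Z$, this matrix has rank less than $\frac12\dim V$ over $\Bbbk(\lambda)$ by \eqref{eq:rank}. The same bound then holds for $\delta(\xi)$. So for $\xi\in Z$ the complex $(V,\delta(\xi))$ is not exact.

Put $\psi_i=\delta(\epsilon_i)$ and $\theta_i(v)=\delta(v^{(i)})$, and write $\{\,,\}$ for the anticommutator. Polarizing \eqref{eq:delta} on the planes (a) and (d), and using linearity in $v$, we obtain for all $v\in\fv$
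\begin{gather*}
\{\psi_1,\psi_2\}=\{\psi_1,\theta_2(v)\}=\{\psi_2,\theta_1(v)\}=0,\qquad\{\psi_1,\theta_1(\one)\}=1,\\
\{\psi_1,\theta_1(v)\}=\{\psi_2,\theta_2(v)\}=:\rho(v).
\end{gather*}
Thus $\rho$ is linear and $\rho(\one)=1$. For $(v,v')\in\cP$, the plane (c) gives $\{\theta_1(v),\theta_2(v')\}=0$. So each of $\psi_1,\theta_1(v)$ anticommutes with each of $\psi_2,\theta_2(v')$, and $\rho(v)$ commutes with $\rho(v')$.

Finally let $v=xy\one-x^2e_+-y^2e_-$. Then $\rho(v)=\{\psi_1,\theta_1(v)\}$ is a null-homotopic endomorphism of the complex $(V,\theta_1(v))$, which is not exact. Hence $\rho(v)$ is not invertible, and $\rho$ is a solution.
\end{proof}

\subsection{Undecidability}

\begin{thm}\label{thm:encode}
To a finitely presented $\Bbbk$-algebra $\Lambda$ one can attach a three-dimensional affine scheme $X$ of finite type over $\Bbbk$ and a non-zero-divisor $W'$ with the following properties.
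\begin{itemize}
\item[$(1)$] $\Singloc(X,W')$ is a closed subset isomorphic to the quadric cone $Z$.
\item[$(2)$] $\Sing(X,W')=Z$ if $\Lambda$ has a nonzero finite-dimensional module, and $\Sing(X,W')=Z\setminus\{\eta\}$ otherwise.
\end{itemize}
One can take $X$ to be Gorenstein, or to be reduced and Cohen--Macaulay. For $\Bbbk=\bQ$ the construction is effective.
\end{thm}

\begin{proof}
Let $S=\Spec R$ be the surface attached to the commutation problem of Lemma \ref{lem:steinberg}, and let $f_1,\dots,f_r$ generate the ideal of $Z$ in $R$. Stratify $S\setminus Z$ by finitely many smooth varieties. The linear system spanned by $W,f_1^2,\dots,f_r^2$ has no base points on them. By Bertini's theorem there is $q=\sum c_if_i^2$, with $c_i\in\Bbbk$, such that the zero scheme of $W+q$ on each stratum is empty or smooth of codimension one. Then $\Singloc(S,W+q)\subset Z$.

Let $R'$ be either $R$ or the trivial extension $R\ltimes\omega_R$ by the canonical module. The latter ring is Gorenstein; see \cite[Theorem 3.3.6]{BH} and its proof. Put
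\[
X=\Spec R'[s],\qquad W'=W+q+s^2 .
\]
The element $W'$ is monic in $s$, so it is a non-zero-divisor. There are a closed immersion $S\to X$ at $s=0$ and a retraction $X\to S$.

If $W'\in\m_x^2$, then $2s=\partial W'/\partial s\in\m_x$, so $x\in S$. Restricting to $S$ shows that $x\in Z$. Also $\eta\in\Singloc(X,W')$, because $W+q$ is zero in $R_\eta$.

We pass between factorizations of $W$ on $S$ and of $W'$ on $X$ by pulling back along the two maps and tensoring with the factorizations $(f_i,\pm c_if_i)$ and, on $X$, with $(s,s)$. These have zero differential at all points of $Z$. Hence $\Sing(X,W')\cap Z=\Sing(S,W)\cap Z$. Now (1) and (2) follow from Proposition \ref{prop:surface} and Lemma \ref{lem:steinberg}.

Over $\bQ$, the ring $R$, the module $\omega_R$ and a stratification can be computed with Gr\"obner bases. Suitable $c_i$ are found by enumeration and the Jacobian criterion.
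\end{proof}

\begin{cor}\label{cor:undec}
Theorem \ref{C} holds.
\end{cor}

\begin{proof}
Let $G$ be a finitely presented group with generators $g_1,\dots,g_m$. Let $\Lambda$ be obtained from $\bQ[G]$ by freely adjoining elements $a_i,b_i,a_i',b_i'$ and imposing the relation
\[
\sum_{i=1}^m\bigl(a_i(g_i-1)b_i+a_i'(g_i-1)b_i'\bigr)=1 .
\]
On a nonzero finite-dimensional $\Lambda$-module, $G$ acts nontrivially. Finitely generated linear groups are residually finite by Malcev's theorem, so $G$ then has a nontrivial finite quotient.

Conversely, let $M$ be the regular representation of a nontrivial finite quotient of $G$. Some $g_i-1$ has rank at least $\frac12\dim M$. The identity of $M$ is a sum of two endomorphisms of at most this rank, and each of them factors through $g_i-1$. So $M$ can be made into a $\Lambda$-module.

Theorem \ref{thm:encode} now gives the required scheme and potential. By Corollary \ref{cor:class}, a $\otimes$-generator exists if and only if the relative singular locus is closed, that is, if and only if it contains $\eta$. Finally, Bridson and Wilton proved that no algorithm decides whether a finitely presented group has a nontrivial finite quotient \cite[Theorem A]{BrW}.
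\end{proof}

\end{document}
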